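\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\PW}{{}^PW}
\newcommand{\Wt}{\widetilde W}
\newcommand{\la}{\lambda}
\newcommand{\w}{\underline w}
\newcommand{\unu}{\underline\nu}
\newcommand{\T}{\mathsf T}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\NPath}{\mathrm{NPath}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Standard paths and Kazhdan--Lusztig theory]{Standard paths and Kazhdan--Lusztig theory\\ beyond Hermitian symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
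We give a closed rule for selecting a basis of light leaves, and hence for computing anti-spherical Kazhdan--Lusztig polynomials. It applies in any parabolic Coxeter system to every non-negatively graded element whose Bruhat interval is fully commutative.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,P)$ be a parabolic Coxeter system, and let $\PW$ be the set of minimal length representatives for $P\backslash W$. The anti-spherical Kazhdan--Lusztig polynomials $n_{\la,\nu}(q)$, for $\la,\nu\in\PW$, have non-negative coefficients \cite{EW14,LW22}, although the recursion defining them involves subtraction. The idea of computing such polynomials by counting is due to Deodhar \cite{Deo}. A reduced word $\unu$ determines a set $\Path(\la,\unu)$ of paths in $\PW$, each with a degree, and $n_{\la,\nu}(q)$ is the generating function of some subset. The difficulty is to say which subset.

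Libedinsky and Williamson sharpened the question. Each path gives a morphism in the Hecke category, its \emph{canonical light leaf}. These morphisms span a space $\mathbb N_{\la,\unu}$ of graded dimension $n_{\la,\nu}(q)$, and \cite[Problem 1.2]{LW21} asks for a set of paths whose light leaves form a basis. (The problem is stated there for trivial $P$.) Bowman, De Visscher, Farrell, Hazi and Norton answered it for the Hermitian symmetric pairs, by a closed rule which does not depend on the reduced word \cite[Theorem A]{BDFHN}. Their proof treats the types separately, using oriented Temperley--Lieb diagrams for three families and direct calculation for the rest.

Hermitian symmetric pairs have three special features. Every element of $\PW$ is fully commutative, no path has negative degree, and each set $\Path(\la,\unu)$ has at most one element. We show that the first two features suffice, in any Coxeter group, and that they are needed only below $\nu$.

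We call $\nu\in\PW$ a \emph{Temperley--Lieb element} if every $\la\in\PW$ with $\la\leq\nu$ is fully commutative. We say that $\nu$ is \emph{non-negatively graded} if no path on an initial segment of a reduced word for $\nu$ has negative degree.

\begin{thmA}
Let $(W,P)$ be any parabolic Coxeter system, and let $\nu\in\PW$ be a non-negatively graded Temperley--Lieb element. For $\la\in\PW$, let $\NPath(\la,\unu)\subseteq\Path(\la,\unu)$ be the set of standard paths (Definition~\ref{standard}). The canonical light leaves of these paths form a basis of $\mathbb N_{\la,\unu}$, and
\[
n_{\la,\nu}(q)=\sum_{\T\in\NPath(\la,\unu)}q^{\deg\T}.
\]
The definition of a standard path is non-recursive, can be checked in polynomial time, and does not depend on the reduced word $\unu$.
\end{thmA}

\begin{thmB}
If $W$ is finite, or more generally star reducible, then for every $P$ all Temperley--Lieb elements are non-negatively graded. In general the grading hypothesis cannot be removed from Theorem~A: in type $\widetilde C_2$ there is a Temperley--Lieb element for which no one set of paths gives a basis for all reduced words.
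\end{thmB}

Together these give a case-free proof of \cite[Theorem A]{BDFHN}, and extend it to every fully commutative lower interval in every parabolic quotient of a finite Coxeter group. In a right-angled Coxeter group every element is fully commutative, so there only the grading hypothesis remains. The polynomials which arise need not be monomials, and their coefficients can be exponentially large in $\ell(\nu)$ (Example~\ref{bipartite}). We do not solve the problem of Libedinsky and Williamson for arbitrary $\nu$.

Libedinsky and Williamson note that their problem has a forced solution for dihedral groups, for universal Coxeter groups (compare \cite{Dye,EL}) and in the rationally smooth case. Baine \cite{Bai} has computed the relevant idempotents for Hermitian symmetric pairs. Counting formulas of Deodhar's kind are known when no path needs to be discarded \cite{BW,BJ}, and for some further families of permutations \cite{Jon,JW}. Our rule has two parts. The first compares defects with the letters which obstruct them, an idea going back to the critical zeros of Billey and Warrington \cite{BW}. The second is a path version of the Chebyshev recursion for dihedral groups, familiar from generalised Temperley--Lieb algebras \cite{Gre}.

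Section~2 fixes notation and Section~3 states the rule. Sections~4 and~5 study the two ways in which a path can fail to be standard. We prove the counting formula in Section~6, by elementary means, and the basis statement in Section~7. Theorem~B is proved in Section~8.

\section{Paths and anti-spherical Kazhdan--Lusztig polynomials}

Let $S_W$ and $S_P\subseteq S_W$ be the finite generating sets of $W$ and $P$, and write $\varnothing$ for the identity. Two generators are \emph{adjacent} if $m_{st}\geq3$, and \emph{linked} if they are equal or adjacent. Descents are right descents. If $x=yz$ with $\ell(x)=\ell(y)+\ell(z)$, then $y$ is a \emph{prefix} and $z$ a \emph{suffix} of $x$. The set $\PW$ is closed under prefixes. By Deodhar's lemma, for $x\in\PW$ and $s\in S_W$ we have
\begin{equation}\label{deodhar}
xs\notin\PW\iff xsx^{-1}\in S_P,
\end{equation}
and in this case $xs>x$. When $m_{st}<\infty$ we write $w_{st}$ for the longest element of $\langle s,t\rangle$.

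\begin{lem}\label{cosets}
Let $s,t$ be adjacent, and let $y\in\PW$ be minimal in $y\langle s,t\rangle$.
\begin{enumerate}
\item If $ys,yt\in\PW$, then the whole coset lies in $\PW$. We call it \emph{regular}.
\item If $\{r,r'\}=\{s,t\}$ with $yr\in\PW$ and $yr'\notin\PW$, then the coset meets $\PW$ in the elements $y\,rr'r\cdots$ with fewer than $m_{st}$ alternating letters. We call it \emph{singular}.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $x\in\PW$ lies in the coset, that $xs<x$, and that $xt\notin\PW$. Then $xt=px$ with $p\in S_P$. This element has both $s$ and $t$ as descents, so it equals $yw_{st}$. Thus $x=y\,rr'\cdots s$ with $m_{st}-1$ letters, for some ordering $r,r'$ of $s,t$, and cancelling these letters gives $py=yr'$. Both claims follow, because $\PW$ is closed under prefixes.
\end{proof}

A \emph{stroll} on a word $\w=s_1\cdots s_n$ is a sequence $\T=(x_0,\dots,x_n)$ with $x_0=\varnothing$ and $x_k\in\{x_{k-1},x_{k-1}s_k\}$. Step $k$ is a \emph{loop} if $x_k=x_{k-1}$. Whether or not it is a loop, it has \emph{type} $U$ if $x_{k-1}s_k>x_{k-1}$, and type $D$ otherwise. The degree of $\T$ is the number of $U$-loops minus the number of $D$-loops. Equivalently,
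\begin{equation}\label{degree}
\deg\T=\#\{U\text{-steps}\}-\#\{D\text{-steps}\}-\ell(x_n).
\end{equation}
The stroll is a \emph{path} if $x_{k-1}s_k\in\PW$ for all $k$. By \eqref{deodhar}, this means that none of the reflections $x_{k-1}s_kx_{k-1}^{-1}$ lies in $S_P$. We write $\Path(\la,\w)$ for the set of paths ending at $\la$.

We follow the conventions of \cite{Soe97,LW22}, with $q$ in place of $v$. The Hecke algebra has standard basis $h_x$ and Kazhdan--Lusztig basis $b_x$, where $b_s=h_s+q$. The anti-spherical module has basis $N_x$ for $x\in\PW$. Writing $[\T]=q^{\deg\T}N_{x_n}$, Deodhar's defect formula reads
\[
N(\w):=N_\varnothing b_{s_1}\cdots b_{s_n}=\sum_{\T\text{ a path on }\w}[\T].
\]
This element is invariant under the bar involution. No non-zero bar-invariant element lies in $\sum_x q\mathbb Z[q]N_x$, and
\[
\underline N_\nu=\sum_\la n_{\la,\nu}(q)N_\la
\]
is the unique bar-invariant element of $N_\nu+\sum_xq\mathbb Z[q]N_x$. We have $N_\varnothing b_x=\underline N_x$ for $x\in\PW$, and $N_\varnothing b_x=0$ otherwise.

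A word $\w$ is \emph{non-negative} if all its paths have non-negative degree. In this case $N(\w)$ is a linear combination of the $\underline N_x$ with constant coefficients.

\section{Standard paths}

Until the end of Section~7 we fix a Temperley--Lieb element $\nu$. A \emph{subword} is any word obtained from $\unu$ by deleting letters and interchanging consecutive commuting letters. For a path on a subword, all the elements $x_{k-1}$ and $x_{k-1}s_k$ lie in $\PW$ and below $\nu$, so they are fully commutative.

\subsection{Cones and obstructions}

Let $\Wt$ be the right-angled Coxeter group obtained by replacing each $m_{st}\geq3$ by $\infty$. We identify a fully commutative element of $W$ with the element of $\Wt$ having the same reduced words, and we reserve the term \emph{fully commutative} for these elements of $\Wt$. Strolls in $W$ and in $\Wt$ correspond by having the same loops. On a subword, the two have the same vertices and types for as long as the stroll is a path. In Sections~3--6 we regard strolls as lying in $\Wt$.

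Each $x\in\Wt$ has a heap \cite{Ste}. This is the partial order on the letters of a reduced word generated by placing each letter below all later linked letters. Its lower sets are the prefixes of $x$, and its upper sets are the suffixes. We identify an element of the heap with the lower set which it generates. This is a prefix with a unique descent, and we call it a \emph{cone}. Cones are ordered by the prefix relation.

Given a stroll, the longer of $x_{k-1}$ and $x_{k-1}s_k$ has a maximal element labelled $s_k$. This is the \emph{cone $c_k$ of step $k$}. The reflection of step $k$ is $c_ks_kc_k^{-1}$. A cone is \emph{present at time $k$} if it belongs to the heap of $x_k$. Step $k$ can change the presence of $c_k$ only, and it has type $D$ exactly when $c_k$ is present at time $k-1$.

\begin{defn}
The \emph{partner} $j^-$ of a $D$-step $j$ is the last earlier step with the same cone. The \emph{span} of $j$ is the set of $k$ with $j^-<k<j$. We say that $k$ \emph{obstructs} $j$, and write $k\to j$, if $k$ lies in the span of $j$ and $s_k$ is linked to $s_j$. Joining each $D$-step to its partner divides the steps into \emph{threads}, each consisting of a $U$-step followed by zero or more $D$-steps.
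\end{defn}

\begin{lem}\label{nesting}
If $k\to j$, then $c_j<c_k$ and every step in the thread of $k$ obstructs $j$. If moreover $k$ is not a loop, then its thread contains a $D$-step.
\end{lem}

\begin{proof}
The cone $c_j$ is present at the times $j^-,\dots,j-1$, and it is maximal at the first and last of these. It differs from $c_k$ and has a linked label, so $c_j<c_k$. Hence $c_k$ is absent at the times $j^-$ and $j-1$. Both remaining claims follow.
\end{proof}

\begin{defn}
A set $A$ of steps is \emph{closed} if $j\in A$ and $k\to j$ imply $k\in A$. Its \emph{excess} $e(A)$ is its number of $U$-steps minus its number of $D$-steps. An \emph{atom} is a minimal non-empty closed set with $e(A)\leq0$. It is \emph{thin} if $|A|=2$ and \emph{thick} if $|A|>2$.

A \emph{cluster} is a closed set in which every $U$-step obstructs some member. The \emph{pattern} of a cluster consists of its set of steps, their types, and the partners of its $D$-steps.
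\end{defn}

Unions and intersections of closed sets are closed. By minimality every atom is a cluster, and hence so is every union of atoms. An atom with more than one element has excess $0$, as we see by removing its last $D$-step. Whether a cluster is an atom depends only on its pattern.

\subsection{Strings and the rule}

A \emph{string} in a word is a sequence of positions $Z=(k_0<\dots<k_d)$, with $d\geq2$, satisfying two conditions. Its letters alternate between two adjacent generators $s,t$. For $0<i<d$, the only position strictly between $k_{i-1}$ and $k_{i+1}$ whose letter is linked to $s_{k_{i+1}}$ is $k_i$. The \emph{tail} of $Z$ is $(k_1,\dots,k_d)$.

In the heap of the word, a chain leaving $Z$ does so after $k_{d-1}$, and a chain entering $Z$ does so from before $k_1$. Thus $Z$ is convex, and it can be made consecutive by commutations. The definitions show that the thin atoms of a stroll are exactly the tails, with types $UD$, of strings with three elements.

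\begin{defn}
Let $Z$ be a string in the letters $s,t$, and let $\T$ be a path. Let $h$ be the length of the longest suffix of $c_{k_0}$ involving only $s$ and $t$. We say that $\T$ \emph{overflows} on $Z$ if the types along the tail read $D^aU^b$ with
\[
a\geq1\qquad\text{and}\qquad h+b\geq m_{st}.
\]
We say that $\T$ is \emph{good} on $Z$ if these types read $D^aU^b$ for some $a,b\geq0$ and $\T$ does not overflow on $Z$.
\end{defn}

\begin{defn}\label{standard}
A path on $\unu$ is \emph{standard} if
\begin{enumerate}
\item every non-empty closed set has more $U$-steps than $D$-steps, and
\item it does not overflow on any string.
\end{enumerate}
\end{defn}

\begin{rmk}\label{independent}
Interchanging two consecutive commuting letters gives a bijection on paths which preserves endpoints, types, cones, partners, obstructions and strings. The rule is therefore independent of the reduced word.

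By Hall's theorem, (1) is equivalent to the following statement. After any one $U$-step is set aside, the $D$-steps $j$ can be assigned distinct $U$-steps $k$ with $k\to\cdots\to j$. This can be checked in polynomial time, and so can (2).
\end{rmk}

\begin{eg}
In type $(C_3,A_2)$ let $m_{st}=4$, $m_{tu}=3$, $S_P=\{t,u\}$ and $\unu=stusts$. Write $0$ for a loop, $1$ for any other step, and $*$ for either. The eight paths are
\[
11111*,\qquad 11110*,\qquad 11000*,\qquad 11001*.
\]
The second pair has the thin atom $\{5,6\}$. The third pair overflows on $(4,5,6)$, since $c_4=sts$ and the tail reads $DU$. The other four paths are standard. They give $\underline N_\nu=N_\nu+qN_{\nu s}+qN_s+q^2N_\varnothing$, as in \cite{BDFHN}.
\end{eg}

\section{Contraction of atoms}

For a set $A$ of positions in $\w$, let $\w_A$ be the word obtained by deleting them.

\begin{prop}\label{contract}
Let $\pi$ be the pattern of a cluster $A$ in a stroll on $\w$. There is a bijection $\T\mapsto\T_A$ from the strolls on $\w$ having the pattern $\pi$ to the set of all strolls on $\w_A$. It preserves endpoints. It also preserves the types and cones of the steps outside $A$, and the obstructions between them. In particular
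\[
\deg\T=e(A)+\deg\T_A,
\]
and if $\T$ is a path then so is $\T_A$.
\end{prop}

\begin{proof}
We use induction on $|A|$. Let $j$ be the first $D$-step of $A$, put $i=j^-$ and $s=s_j$, and let $K$ be the set of steps obstructing $j$. These data depend only on $\pi$. By Lemma~\ref{nesting}, the steps in $K$ are $U$-loops. The other letters in the span of $j$ are not linked to $s$. Hence $s$ is a descent of $x_i,\dots,x_{j-1}$, and the letters in $K$ are adjacent to $s$.

Let $\w'=\w_{K\cup\{j\}}$. Define a stroll $\T'$ on $\w'$ by omitting these steps and, if $j$ is not a loop, replacing $x_k$ by $x_ks$ for $i\leq k<j$. We call this an \emph{elementary contraction}.

Conversely, any stroll $\T'$ on $\w'$ has two \emph{lifts} $\T^+$ and $\T^-$ to $\w$. We insert loops at $K$. For $i\leq k<j$ we replace the vertex $x$ reached at step $k$ by the longer (for $\T^+$) or the shorter (for $\T^-$) of $x$ and $xs$. Step $j$ then returns to $\T'$. No element of $\Wt$ has two adjacent descents. So in $\T^+$ the steps of $K$ have type $U$, and $j$ is a $D$-step with partner $i$. Thus $\T\mapsto\T'$ and $\T'\mapsto\T^+$ are inverse bijections between the strolls with this pattern on $K\cup\{j\}$ and all strolls on $\w'$.

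The surviving letters between $i$ and $j$ are not linked to $s$, so all surviving steps keep their types and cones. A $U$-loop is never a partner. Partners are therefore unchanged, except that a step with partner $j$ acquires the partner $i$. This does not alter the obstructions between surviving steps. It follows that $A\setminus(K\cup\{j\})$ is a cluster of $\T'$. Its pattern and $\pi$ determine each other, because no step of $\T$ after $j$ has partner $i$. Induction now gives the bijection.

The degree formula follows from \eqref{degree}. The last claim holds because the cone of a step determines its reflection.
\end{proof}

The lift of a path need not be a path. We shall show that it is when the atoms involved are thick.

Let $A$ be a cluster and let $k\in A$. Write $J_k$ for the set of $j\in A$ which can be reached by a non-trivial chain $k\to\cdots\to j$. Let $a_k\in\Wt$ be the product of the letters $s_j$ for $j\in J_k\cup\{k\}$, in decreasing order of $j$. This element depends only on the pattern of $A$.

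\begin{lem}\label{twofeet}
The cones $c_j$ for $j\in J_k\cup\{k\}$ form an upper set in the heap of $c_k$, and the corresponding suffix is $a_k$. If $A$ is a thick atom and $J_k\neq\emptyset$, then the heap of $a_k$ has at least two minimal elements.
\end{lem}

\begin{proof}
By Lemma~\ref{nesting}, for each $j\in J_k$ the step $k$ lies in the span of $j$, and $c_j<c_k$. These cones are distinct, since different steps with the same cone have disjoint spans. If $j<j'$ in $J_k$ have linked letters, then $j\to j'$ and so $c_{j'}<c_j$.

Now suppose that $j\in A$ has $k$ in its span, and that $c$ covers $c_j$ with $c<c_k$. Then $c$ is present at time $k$ and absent at time $j-1$. The first step $j'$ after $k$ with cone $c$ is therefore a $D$-step with $k$ in its span and $j'\to j$. In particular $j'\in A$. Applying this along saturated chains from $c_j$ to $c_k$ proves the first claim.

For the second claim, Lemma~\ref{nesting} allows us to replace $k$ by the $U$-step of its thread. Suppose that $a_k$ has a unique minimal element $c_{j_0}$. For $j\in J_k\setminus\{j_0\}$, let $u(j)$ be the $U$-step in the thread of $j$. Such a $j$ obstructs a member of $J_k$, so $u(j)\in A$. Remove from $A$ the step $k$, the set $J_k$, and all these $u(j)$.

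What remains is closed, because $u(j)$ and $j$ obstruct the same steps. It has excess $0$, because we removed $|J_k|$ steps of each type. It is therefore empty. Now the first $D$-step $j_1$ of $A$ is obstructed only by $U$-loops, and no $u(j)$ is a loop. So $\{k,j_1\}$ is closed and has excess $0$. This is impossible in a thick atom.
\end{proof}

\begin{lem}\label{ribbon}
Let $x\in\PW$ be fully commutative, and suppose that $xr'\notin\PW$ for some $r'\in S_W$.
\begin{enumerate}
\item Let $c$ be the cone of the last letter of $xr'\in\Wt$. Every non-empty fully commutative suffix of $c$ has a unique minimal element.
\item Let $r$ be adjacent to $r'$, with $xr>x$. Suppose that $c=x\,rr'r\cdots\in\Wt$, with $h\geq2$ alternating letters, is a cone. A fully commutative suffix of $c$ with two or more minimal elements contains all $h$ of these letters.
\end{enumerate}
\end{lem}

\begin{proof}
We first deduce (2) from (1) for the same $x$. Suppose that the suffix $a$ misses the first alternating letter, and let $a'$ be its part inside $x$. As $a$ is an upper set, no letter of $a'$ is linked to $r$. If $a'$ is empty, then $a$ is a chain. Otherwise each maximal element of $a'$ is linked to $r'$, because $c$ is a cone. Then $a'r'$ is a prefix of $a$ containing all the minimal elements of $a$. It is also a suffix of the cone in (1). In either case $a$ has only one minimal element.

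We prove (1) by induction on $\ell(x)$. The letters of $x$ outside $c$ commute with $r'$, so by \eqref{deodhar} we may assume that $c=xr'$. If $x=\varnothing$ there is nothing to prove. Otherwise $x$ has a descent $s$ adjacent to $r'$. By Lemma~\ref{cosets}, $c=y\,uu'u\cdots$ with $m_{sr'}$ alternating letters, where $\{u,u'\}=\{s,r'\}$ and $yu'\notin\PW$. A fully commutative suffix cannot contain all these letters. So (2) for the shorter element $y$ gives the result.
\end{proof}

\begin{prop}\label{thick}
Let $A$ be a union of thick atoms in a path on a subword $\w$, and let $\pi$ be its pattern. Then $\T\mapsto\T_A$ is a bijection from the paths on $\w$ with pattern $\pi$ to the set of all paths on $\w_A$.
\end{prop}

\begin{proof}
Suppose that the stroll $\T$ has pattern $\pi$, and that $\T_A$ is a path but $\T$ is not. Let $k$ be the first step with $x_{k-1}s_k\notin\PW$. It is a $U$-step whose reflection lies in $S_P$, so it belongs to one of the thick atoms making up $A$. Form $a_k$ with respect to this atom. By Lemma~\ref{twofeet}, it is a suffix of $c_k$ with at least two minimal elements. It is fully commutative, since it is also a suffix of a cone of the original path. This contradicts Lemma~\ref{ribbon}(1).
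\end{proof}

\section{Dihedral strings}

Let $Z=(k_0,\dots,k_d)$ be a string in the letters $s,t$ occupying consecutive positions of a subword, and put $m=m_{st}$. Along $Z$ a path stays in one coset $y\langle s,t\rangle$, where $y$ is minimal, and this coset is regular or singular. The longer of $x_{k_i-1}$ and $x_{k_i-1}s_{k_i}$ is $y$ followed by an alternating word $z_i$. We call $h_i=\ell(z_i)$ the \emph{level} of step $k_i$.

\begin{lem}\label{levels}
Let $y_0$ be the prefix of $y$ generated by the letters linked to $s$ or $t$.
\begin{enumerate}
\item If $h_i\geq2$, then $c_{k_i}=y_0z_i$. If $k_1$ has type $D$, then $h=h_0\geq2$.
\item In a singular coset the levels lie between $1$ and $m-1$. They rise by one at each $U$-step of the tail and fall by one at each $D$-step. They determine the vertices $x_{k_0},\dots,x_{k_{d-1}}$.
\item A path can overflow on $Z$ only in a singular coset.
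\item A path which is good on $Z$ is good on every string contained in $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
If $h_i\geq2$ then $z_i$ involves both $s$ and $t$, which gives the formula for $c_{k_i}$. Neither $s$ nor $t$ is a descent of $y_0$. If $k_1$ has type $D$, then $z_0$ ends in $s_{k_1}s_{k_0}$. This proves (1), and (2) follows from Lemma~\ref{cosets}.

If the path overflows, then appending the first $m-h$ letters of the tail to $yz_0$ shows that $yw_{st}\leq\nu$. This element is not fully commutative, so it is not in $\PW$. This proves (3). For (4), we may assume by (3) that the coset is singular. By (2), passing to a substring whose tail starts with $D$ then increases neither $h$ nor $b$.
\end{proof}

We regard every path as good on a sequence of only one or two positions.

\begin{lem}\label{chebyshev}
Let $Z$ be as above in the subword $\w$, and let $\w'$ be obtained by deleting $k_{d-1}$ and $k_d$. There is a degree-preserving bijection between
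\begin{itemize}
\item the paths on $\w$ which are good on $(k_0,\dots,k_{d-1})$ but not on $Z$, and
\item the paths on $\w'$ which are good on $(k_0,\dots,k_{d-2})$.
\end{itemize}
It preserves the vertices $x_k$ with $k<k_0$ or $k\geq k_d$.
\end{lem}

\begin{proof}
In a regular coset there is no overflow, so the tails in the first set read $D^aU^bD$ with $b\geq1$. Contracting the final thin atom gives the tail $D^aU^{b-1}$. This is a bijection by Proposition~\ref{contract}, because the lift stays in the coset and hence in $\PW$.

In a singular coset, the good tails are the $D^aU^b$ with $h_0-a\geq1$ and $h_0+b\leq m-1$. The first set contains two kinds of tail, which we shorten as follows:
\[
D^aU^bD\longmapsto D^aU^{b-1}\quad(b\geq1),\qquad
D^aU^{b+1}\longmapsto D^{a-1}U^b\quad(a\geq1,\ h_0+b=m-1).
\]
The first map produces each good tail $D^{a'}U^{b'}$ of length $d-2$ with $h_0+b'\leq m-2$ exactly once. The second does the same for those with $h_0+b'=m-1$. Both remove one $U$ and one $D$, so they preserve the last level and the degree.
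\end{proof}

\begin{prop}\label{strings}
Let $\mathcal Z$ be a family of strings with pairwise disjoint tails in a subword $\w$. Let $G(\w,\mathcal Z)$ be the sum of $[\T]$ over the paths which are good on every member of $\mathcal Z$. Then $G(\w,\mathcal Z)$ is bar-invariant.
\end{prop}

\begin{proof}
We use induction on the total length of the tails. If $\mathcal Z$ is empty, the sum is $N(\w)$. Otherwise choose $Z=(k_0,\dots,k_d)\in\mathcal Z$ and make it consecutive.

No other member of $\mathcal Z$ begins at $k_i$ with $0<i<d$, since its second step would be $k_{i+1}$. So the other members remain strings in $\w'$, where a first step $k_d$ is replaced by $k_{d-2}$. The bijection of Lemma~\ref{chebyshev} preserves the types along their tails and the cones of their first steps. Hence
\[
G(\w,\mathcal Z)=G(\w,\mathcal Z_1)-G(\w',\mathcal Z_2),
\]
where in $\mathcal Z_i$ the string $Z$ has lost its last $i$ positions, and is discarded if fewer than three remain. Both terms are bar-invariant by induction.
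\end{proof}

It remains to see how strings interact with thick atoms.

\begin{lem}\label{interact}
Suppose that a path on $\unu$ has a thick atom $A$, and overflows on a string $Z$ whose tail meets $A$. Then every path on $\unu$ having the pattern of $A$ overflows on $Z$.
\end{lem}

\begin{proof}
Make $Z$ consecutive, and let its tail read $D^aU^b$. Since $\nu$ is fully commutative, $a+b+1<m$. The lowest level along $Z$ is therefore $h-a\geq m-a-b\geq2$. By Lemma~\ref{levels} the coset is singular, and each $c_{k_i}$ has the form $y_0\,rr'\cdots$ with $h_i$ alternating letters and $y_0r'\notin\PW$. Lemmas~\ref{twofeet} and~\ref{ribbon}(2) now give the following statement.
\begin{equation}\label{wholechain}
\text{If $k_i$ obstructs a member of $A$, then $a_{k_i}$ contains all $h_i$ alternating letters.}
\end{equation}

Some $k_i$ does obstruct a member of $A$. Indeed, a $U$-step in $A$ does so, and a $D$-step in the tail is obstructed by the preceding step of $Z$. By \eqref{wholechain}, the first alternating letter is then the cone of some $j\in A$ having $k_i$ in its span. No step of $Z$ has this cone, since all levels are at least $2$. So the whole of $Z$ lies in the span of $j$, and every step of $Z$ obstructs $j$.

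Thus $Z\subseteq A$, and \eqref{wholechain} applies to $k_0$. Any path with the same pattern has the same types along $Z$. Its cone at $k_0$ ends in $a_{k_0}$, and hence in at least $h$ alternating letters. So it overflows on $Z$.
\end{proof}

\section{A counting formula for the Kazhdan--Lusztig polynomials}

In this section and the next we assume that $\nu$ is non-negatively graded.

\begin{lem}\label{disjoint}
Let $\w$ be a non-negative subword.
\begin{enumerate}
\item No path on $\w$ has an atom with one element.
\item If $A$ is the tail of a string with three elements, or a thick atom of a path, then $\w_A$ is non-negative.
\item Every closed set in a path on $\w$ has non-negative excess, and distinct atoms of a path are disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
If $A$ is an atom with one element, then up to commutation $\w$ has two consecutive equal letters. So $N(\w)=(q+q^{-1})N(\w_A)$. The element $N(\w_A)$ is non-zero and bar-invariant, so $\w_A$ has a path of degree at most $0$. Then $\w$ has a path of negative degree. This proves (1).

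In (2), the paths on $\w_A$ inject into those on $\w$, preserving degrees. This follows from Lemma~\ref{chebyshev} with $d=2$, or from Proposition~\ref{thick}.

We prove (3) by induction on the length of $\w$. A closed set $C$ of negative excess contains an atom $A$, and $e(A)=0$ by (1). Then $C\setminus A$ is a closed set of negative excess in a path on the non-negative word $\w_A$, which is impossible. Finally, if distinct atoms $A,A'$ met, we would have $e(A\cap A')>0$ and hence $e(A\cup A')<0$.
\end{proof}

\begin{lem}\label{overlap}
If two strings in $\unu$ have intersecting tails, then their union is a string.
\end{lem}

\begin{proof}
It is enough to show that two strings $(k_0,k_1,k_2)$ and $(l_0,l_1,l_2)$ with intersecting tails share two consecutive positions. If $k_2=l_2$, they are equal. If $k_2=l_1$, then $l_0$ lies between $k_0$ and $k_2$, so $l_0=k_1$. The case $l_2=k_1$ is symmetric.

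Suppose finally that $k_1=l_1$ and $k_2\neq l_2$. The letters $s,s'$ at $k_2,l_2$ are then not linked, and the prefix of $\nu$ generated by $k_2$ and $l_2$ has a reduced word $\underline y\,ss'tss'$. The path which climbs to $yss'$ and then makes three loops has degree $-1$. This contradicts the grading hypothesis.
\end{proof}

\begin{thm}\label{count}
The sum of $[\T]$ over the standard paths on $\unu$ is $\underline N_\nu$.
\end{thm}

\begin{proof}
Call the sum $\Sigma$. Let $\T$ be standard, and let $A$ be the smallest closed set containing all its $D$-steps. Then $A$ is a cluster and $\T_A$ has no $D$-steps, so $\deg\T\geq e(A)$. This is positive unless $A$ is empty, in which case $\deg\T$ is the number of loops. The path with no loops is standard. Hence $\Sigma\in N_\nu+\sum_xq\mathbb Z[q]N_x$, and it remains to show that $\Sigma$ is bar-invariant.

Let $\mathcal G$ be the set of paths which are good on every string. By Lemma~\ref{disjoint}(1), a path is standard exactly when it lies in $\mathcal G$ and has no thick atom. By inclusion--exclusion,
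\[
\Sigma=\sum_\Pi(-1)^{|\Pi|}\,\Sigma_\Pi .
\]
Here $\Pi$ runs over the sets of patterns of thick atoms, and $\Sigma_\Pi$ is the sum of $[\T]$ over the $\T\in\mathcal G$ having every pattern in $\Pi$. We show that each $\Sigma_\Pi$ is bar-invariant.

We may assume that some $\T^0\in\mathcal G$ contributes to $\Sigma_\Pi$. By Lemma~\ref{disjoint} the atoms in $\Pi$ are disjoint, so their union $A$ has excess $0$. Let $\mathcal Z$ consist of the maximal strings among those whose tails avoid $A$. Their tails are disjoint by Lemma~\ref{overlap}.

Let $\T$ be a path having the patterns in $\Pi$ which is good on every member of $\mathcal Z$. We claim that $\T\in\mathcal G$. By Lemma~\ref{levels}(4), it is good on every string whose tail avoids $A$. A thin atom of $\T$ would be disjoint from $A$, so there is none. If $\T$ overflowed on a string whose tail meets $A$, then so would $\T^0$, by Lemma~\ref{interact}. This proves the claim.

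Next we transfer each $(k_0,\dots,k_d)\in\mathcal Z$ to the word $\unu_A$. There is nothing to do unless $k_0\in A$. In that case $k_0$ obstructs no $j\in A$. For such a $j$ would come after $k_2$, so that $k_2\to j$ and $k_2\in A$. Hence $k_0$ is a $D$-step, and by Lemma~\ref{nesting} the $U$-step of its thread is not in $A$.

Let $k_0'$ be the first of the iterated partners of $k_0$ which is not in $A$. It depends only on $\Pi$, and it has the same cone as $k_0$. Every step between $k_0'$ and $k_0$ with a linked letter lies in $A$. So $(k_0',k_1,\dots,k_d)$ is a string in $\unu_A$.

We obtain in this way a family $\mathcal Z'$ of strings in $\unu_A$ with disjoint tails. Propositions~\ref{contract} and~\ref{thick} give $\Sigma_\Pi=G(\unu_A,\mathcal Z')$, which is bar-invariant by Proposition~\ref{strings}.
\end{proof}

\section{Bases of light leaves}

\subsection{Background}

Let $R$ be the polynomial ring of the real realisation used in \cite{EW14}, whose simple roots $\alpha_s$ are linearly independent. Let $B_{\w}$ and $B_x$ be the Bott--Samelson and indecomposable Soergel bimodules, and let $R_x$ be the standard bimodule. Put $R_P=R/(\alpha_p:p\in S_P)$, and let $F$ be its field of fractions.

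For a Soergel bimodule $B$, let $\widehat M_\la(B)$ be the quotient of $\Hom(B,B_\la)$ by the maps which factor through sums of shifts of the $B_x$ with $x<\la$. Let $M_\la(B)$ be the further quotient in which we also allow $x\notin\PW$. These are left $R$-modules, and
\[
\mathbb N_{\la,\unu}=\mathbb R\otimes_RM_\la(B_\nu).
\]
As in \cite{LW21}, we embed $B_\nu$ in $B_{\unu}$ using the inclusions $B_{xs}\subseteq B_xB_s$, one letter at a time. Restriction then maps $M_\la(B_{\unu})$ onto $\mathbb N_{\la,\unu}$.

In this section strolls lie in $W$, and $\T'\leq\T$ means that $x_k'\leq x_k$ for all $k$. A stroll $\T$ on $\w$ ending at $\la$ has a canonical light leaf $L_\T\colon B_{\w}\to B_\la$ of degree $\deg\T$ \cite{LW21}. By construction, $L_\T$ factors successively through the objects $B_{x_k}B_{s_{k+1}}\cdots B_{s_n}$. The stroll also defines a map
\[
g_\T\colon B_{\w}\to R_\la,\qquad f_0\otimes\cdots\otimes f_n\longmapsto f_0\,x_1(f_1)\cdots x_n(f_n).
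\]
The \emph{root} of step $k$ is $x_{k-1}(\alpha_{s_k})$. The roots of a path are non-zero in $R_P$, because its reflections do not lie in $P$. We use the following known results.

\begin{itemize}
\item[(H1)] The character of $B_x$ is $b_x$. There is no non-zero map $B_x\to B_y$ of degree $0$ for $x\neq y$ \cite{EW14}.
\item[(H2)] The sums of shifts of the $B_x$ with $x\notin\PW$ form a right tensor ideal. The module $M_\la(B_\nu)$ is graded free over $R_P$, of graded rank $n_{\la,\nu}(q)$ \cite[Theorems 1.2 and 5.3]{LW22}.
\item[(H3)] Composition with $B_\la\to R_\la$ identifies $\widehat M_\la(B)$ with $\Hom(B,R_\la)$, up to shift \cite{Soe07}. The $L_\T$ form an $R$-basis of $\widehat M_\la(B_{\w})$ \cite{LW21}, and
\[
g_\T\in\beta_\T L_\T+\sum_{\T'<\T}RL_{\T'},
\]
where $\beta_\T$ is a non-zero real multiple of the product of the roots of the $D$-steps of $\T$.
\end{itemize}

For ordinary light leaves, the last formula is path dominance triangularity \cite[Proposition 6.6]{EW16}. It carries over to canonical light leaves for the following reason. The factorisations above show that, over the fraction field of $R$, the map $L_\T$ involves only the $g_{\T'}$ with $\T'\leq\T$. The two bases therefore differ by a triangular matrix with non-zero real diagonal entries.

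\begin{lem}\label{nonpath}
If the stroll $\T$ is not a path, then $g_\T=0$ and $L_\T\in\sum_{\T'<\T}RL_{\T'}$ in $M_\la(B_{\w})$.
\end{lem}

\begin{proof}
Let $k$ be the first step with $xs\notin\PW$, where $x=x_{k-1}$ and $s=s_k$. Write $B_xB_s=B_{xs}\oplus B'$, where $B'$ is a sum of bimodules $B_z$ with $z<x$. Let $\epsilon$ be the projection onto $B_{xs}$.

Both $L_\T$ and, by (H3), $g_\T$ factor through $B_xB_sB_{s_{k+1}}\cdots B_{s_n}$. Inserting $\epsilon$ at this point gives maps which vanish in $M_\la(B_{\w})$, by (H2). The bimodule $B'$ is not supported at $x_k\in\{x,xs\}$. So the insertion does not change $g_\T$, and it changes $L_\T$ by a map involving only the $g_{\T'}$ with $\T'<\T$. Such a map lies in $\sum_{\T'<\T}RL_{\T'}$ by (H3).
\end{proof}

\subsection{The basis theorem}

\begin{thm}\label{basis}
The $L_\T$ with $\T\in\NPath(\la,\unu)$ form an $R_P$-basis of $M_\la(B_\nu)$.
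\end{thm}

\begin{proof}
We first show that they span $V=F\otimes_{R_P}M_\la(B_\nu)$. By (H3), Lemma~\ref{nonpath} and induction on the order, it is enough to prove that for every non-standard path $\T$ we have
\begin{equation}\label{goal}
g_\T\in\sum_{\T'<\T}Fg_{\T'}\quad\text{in }V.
\end{equation}

An elementary contraction, as in Proposition~\ref{contract}, defines a morphism $\phi\colon B_{\w}\to B_{\w'}$ of degree $|K|-1$. We apply the multiplication maps $B_t\to R$ at the positions in $K$. We then commute the factors at $i$ and $j$ together, and merge them by
\[
f\otimes g\otimes h\longmapsto f\,\partial_s(g)\otimes h,\qquad\partial_s(g)=\frac{g-s(g)}{\alpha_s}.
\]
Let $\T'$ be a stroll on $\w'$ with lifts $\T^\pm$, and let $\beta$ be the root of its step $i$. Direct substitution gives
\begin{equation}\label{merge}
\beta\cdot g_{\T'}\circ\phi=\pm(g_{\T^+}-g_{\T^-}).
\end{equation}
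Here $\T^-<\T^+$. The map $\T'\mapsto\T^+$ is strictly order preserving, because it is injective and $x\mapsto\max(x,xs)$ preserves the Bruhat order.

Suppose that $\T$ has an atom $A$. Composing the elementary morphisms gives a map $\phi_A\colon B_{\unu}\to B_{\unu_A}$ of degree $e(A)=0$. Apply \eqref{merge} repeatedly, using Lemma~\ref{nonpath} to discard strolls which are not paths. In $F\otimes M_\la(B_{\unu})$ we obtain
\[
g_{\T_A}\circ\phi_A\in F^\times g_\T+\sum_{\T'<\T}Fg_{\T'}.
\]
The word $\unu_A$ is non-negative by Lemma~\ref{disjoint}, and it is shorter than $\unu$. So the summands of $B_{\unu_A}$ indexed by $\PW$ are unshifted and different from $B_\nu$. By (H1), the restriction of $\phi_A$ to $B_\nu$ factors through the summands not indexed by $\PW$. Hence $g_{\T_A}\circ\phi_A=0$ in $V$, which gives \eqref{goal}.

Now suppose that $\T$ overflows on a string. The commutation isomorphisms match the maps $g_{\T}$ for different reduced words, so we may take the string to be consecutive. For any three consecutive letters $sts$ in it, we have a map $\phi$ of degree $0$ as above, with $K$ the middle position. Its target word is non-negative by Lemma~\ref{disjoint}(2). The same argument and \eqref{merge} give $g_{\T^+}=g_{\T^-}$ in $V$.

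The coset is singular. So this relation allows us to replace the levels $(i,i-1,i)$ by $(i,i+1,i)$, that is, to replace $DU$ by $UD$ in the tail. Start from $D^aU^b$ and make such replacements. The fully rearranged tail $U^bD^a$ would reach the level $h+b\geq m_{st}$, so at some stage the stroll ceases to be a path. Therefore $g_\T=0$ in $V$ by Lemma~\ref{nonpath}. This completes the proof of \eqref{goal}.

Finally, express the standard light leaves in a homogeneous $R_P$-basis of $M_\la(B_\nu)$. By Theorem~\ref{count} and (H2), the matrix is square and its determinant is homogeneous of degree $0$. The determinant is non-zero because these light leaves span $V$. It is therefore a non-zero real number.
\end{proof}

Theorems~\ref{count} and~\ref{basis}, with Remark~\ref{independent}, prove Theorem~A.

\section{The grading hypothesis}

A Coxeter group is \emph{star reducible} if each fully commutative element can be reduced to a product of commuting generators by length-decreasing star operations. This class contains all Coxeter groups with finitely many fully commutative elements, and all those with no commuting pair of generators \cite{Gre}.

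Let $\mathcal J$ be the ideal of the Hecke algebra generated by the $b_{w_{st}}$ with $3\leq m_{st}<\infty$. The $h_x$ with $x$ fully commutative give a basis of the quotient by $\mathcal J$ \cite[Theorem 1.4]{Gre}. Suppose that $W$ is star reducible and that $s_1\cdots s_n$ is a reduced word for a fully commutative element. Green proved that $b_{s_1}\cdots b_{s_n}$ then has coefficients in $\mathbb Z[q]$ with respect to this basis \cite[Lemma 2.10]{Gre}.

\begin{prop}\label{star}
If $W$ is star reducible, then every Temperley--Lieb element $\nu\in\PW$ is non-negatively graded.
\end{prop}

\begin{proof}
Prefixes of Temperley--Lieb elements are Temperley--Lieb elements, so it is enough to show that $\unu=s_1\cdots s_n$ is non-negative.

Suppose that $x\leq\nu$ is not fully commutative, and write it as a reduced product $yw_{st}z$ with $s,t$ adjacent. The element $h_yb_{w_{st}}h_z$ lies in $\mathcal J$, and it equals $h_x$ plus lower terms. We claim that it annihilates $N_\varnothing$.

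Let $y'$ be the minimal element of $Py$, so that $N_\varnothing h_y$ is a multiple of $N_{y'}$. The element $y'w_{st}\leq\nu$ is not fully commutative, so it is not in $\PW$. By Lemma~\ref{cosets} we may assume that $y's\notin\PW$, and then $N_{y'}b_s=0$. Since $b_sb_{w_{st}}=(q+q^{-1})b_{w_{st}}$, the claim follows.

Subtracting multiples of these elements turns $b_{s_1}\cdots b_{s_n}$ into a sum $\sum a_xh_x$ over fully commutative $x$, without changing its action on $N_\varnothing$. By Green's result $a_x\in\mathbb Z[q]$. Each $N_\varnothing h_x$ has the form $(-q)^iN_{x'}$ with $i\geq0$, so $N(\unu)$ has coefficients in $\mathbb Z[q]$.
\end{proof}

For a Hermitian symmetric pair every element of $\PW$ is fully commutative \cite{Ste}, so Theorem~A applies to all $\nu$. Each set $\Path(\la,\unu)$ then has at most one element, so our standard paths are those of \cite{BDFHN}.

The following criterion applies in any Coxeter group.

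\begin{prop}\label{matching}
Let $\nu$ be a Temperley--Lieb element. Suppose that to the positions $i$ of $\unu$ whose letter occurs again we can assign distinct positions $f(i)$ with the following properties. The position $f(i)$ lies between $i$ and the next occurrence of $s_i$, its letter is adjacent to $s_i$, and it is the first occurrence of that letter after $i$. Then $\nu$ is non-negatively graded.
\end{prop}

\begin{proof}
The hypothesis passes to prefixes, so it is enough to consider a path $\T$ on $\unu$. For a $D$-step $j$, the step $k=f(j^-)$ obstructs $j$. The cone $c_k$ is absent at time $j^-$, and no step with letter $s_k$ intervenes, so $k$ has type $U$. As $j\mapsto f(j^-)$ is injective, every closed set has non-negative excess. Taking for $A$ the smallest closed set containing all $D$-steps gives $\deg\T\geq e(A)\geq0$.
\end{proof}

\begin{eg}\label{bipartite}
Take a bipartite Coxeter graph with parts $\{s_1,\dots,s_a\}$ and $\{t_1,\dots,t_b\}$, no isolated vertices, and all edge labels at least $4$. Suppose that it has a matching covering the $s_i$, and let $S_P$ be any subset of the $t_j$. Put
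\[
\la=s_1\cdots s_a,\qquad\nu=s_1\cdots s_a\,t_1\cdots t_b\,s_1\cdots s_a.
\]
Each $t_j$ occurs once, so $\nu$ is a Temperley--Lieb element. It is non-negatively graded by Proposition~\ref{matching}. A path ending at $\la$ is determined by the set $J$ of those $s_i$ whose second occurrence is a $D$-step. Theorem~A gives
\[
n_{\la,\nu}(q)=\sum_Jq^{a+b-2|J|}.
\]
The sum is over the $J$ such that each element of $S_P$ has a neighbour in $J$, and each non-empty $J'\subseteq J$ has more than $|J'|$ neighbours. For the complete bipartite graph with $a=b$ and trivial $P$, this is $(1+q^2)^a-1$.
\end{eg}

\begin{prop}\label{sharp}
Let $W$ have type $\widetilde C_2$, with $m_{st}=m_{s't}=4$ and $m_{ss'}=2$, and let $P$ be trivial. Let $\la=ss'$ and $\nu=ss'tss'$. Then $\nu$ is a Temperley--Lieb element, and no set of paths gives a basis of $\mathbb N_{\la,\unu}$ for both of the reduced words $ss'tss'$ and $ss'ts's$.
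\end{prop}

\begin{proof}
The letter $t$ occurs once, so $\nu$ is a Temperley--Lieb element. A direct calculation gives $N(\unu)=\underline N_\nu+(q+q^{-1})\underline N_\la$. The four paths ending at $\la$ have degrees $3,1,1,-1$, so $n_{\la,\nu}(q)=q^3+q$. A basis must therefore use one of the two paths of degree $1$. These are $\T_s$ and $\T_{s'}$, whose only $D$-steps are the second $s$ and the second $s'$ respectively.

For the word $ss'tss'$, the first four steps of $L_{\T_s}$ apply the multiplication maps to $s'$ and $t$ and merge the two copies of $s$. This map factors through a map $B_sB_{s'}B_tB_s\to B_{ss'}$ of degree $0$, which vanishes on $B_{ss'ts}$ by (H1). Since $B_\nu$ is embedded in $B_{ss'ts}B_{s'}$, we have $L_{\T_s}=0$ in $\mathbb N_{\la,\unu}$. By symmetry $L_{\T_{s'}}=0$ for the other word.
\end{proof}

Propositions~\ref{star} and~\ref{sharp} prove Theorem~B.

\end{document}
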